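# Scheduling for Age of Information in Wireless Broadcast Networks with Random Arrivals: The Exact Price of Having No Buffer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A base-station (BS) updates $N$ users over one reliable channel, and packets for each user arrive at random. We determine how much the BS can lose by discarding every packet that it does not send at once. For every $N$ and all arrival rates, the rule that updates the oldest user with a new packet has total average age at most
$$\rho=\max_{a>0}\ \frac{2}{1+a^2}\int_0^a\frac{u\,du}{1-e^{-u}}=1.327\ldots$$
times that of the best algorithm with buffers. The rule needs neither buffers nor arrival statistics, and no bufferless algorithm has a smaller constant. We also find the minimum age with buffers up to a factor $1+O(\log N/\sqrt N)$, uniformly in the arrival rates. An explicit condition on the rates is shown to be necessary and sufficient for buffers to be asymptotically useless. For weighted ages the loss is at most a factor of two, and its worst case tends to the same constant $\rho$ as the effective number of users grows.

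## 1 Introduction

The *age of information* [2] is the time since the generation of the newest packet that a user has received. It is the natural measure for monitoring and control, where a new packet makes all earlier ones obsolete. For the same reason, it is unclear how useful a buffer is. A stored packet can fill an idle slot, but it loses value while it waits.

Hsu, Modiano, and Duan [1] studied a broadcast network with random arrivals and no buffers. They developed scheduling algorithms from Markov decision processes and the Whittle index, along with online versions that learn the arrival rates. In a two-user simulation, buffers lowered the age by about 5%. They left open how effective buffers can provably be, and in which regime a network can do without them at marginal loss.

This paper answers both questions. The answer also gives an online algorithm of low complexity whose guarantee holds for all arrival rates.

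### 1.1 Contributions

Our main result concerns the total age, which is the objective of [1]. The bufferless *oldest-first* algorithm is within a factor $\rho<1.328$ of the optimum with buffers in every network (Theorem 10). The constant is exactly the supremum of the ratio between the two optima (Theorem 12). Thus buffers, knowledge of the arrival rates, and unlimited computation together save less than 25% of the age. The proof finds the steady state of the algorithm for arbitrary rates and turns it into a recursion over subsets of users.

To show tightness, we give an algorithm with buffers that is asymptotically optimal, uniformly in the arrival rates (Theorem 11). We then prove that buffers have vanishing benefit in large networks if and only if
$$\frac{\sum_i\min(1/p_i,N)}{\sum_i\max(1/p_i,N)}\longrightarrow0,$$
where $p_i$ is the arrival rate of user $i$ (Theorem 13). Finally, we treat weighted ages (Theorem 14). There the constant $\rho$ is established only in the many-user limit, and our bound for all weighted networks is 2.

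### 1.2 Related works

Constant-factor guarantees for age scheduling were obtained in [3] for deterministic arrivals. For Bernoulli arrivals and one-packet buffers, Kadota and Modiano [4] proved a factor of 4. Saurav and Vaze [5] proved a factor of 3 in a continuous-time model. These works allow unreliable channels or random service times, which we do not. Indexability of the bufferless model was extended in [8]. Asymptotic optimality has been studied for sources that always have a fresh packet [9], [10].

The closest work is by Jiang, Krishnamachari, Zhou, and Niu [6], who derived the Whittle index with buffers. They observed in simulations that buffers matter most when the mean inter-arrival time is comparable to $N$. Theorems 12 and 13 prove and quantify this observation. The single-user problem with a buffer was solved in [6] using real-valued thresholds, and in [7] in continuous time. Our Lemma 2 is a version of those results, for which we give a short proof.

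The age order in Proposition 4 has the product form familiar from order-independent queues [11], [12]. The proof of Theorem 14(a) uses contention resolution in the spirit of [13]. We know of no earlier sharp bound on the value of buffers in this model.

## 2 System overview

### 2.1 Network model

Time is slotted. Let $\Lambda_i(t)$ indicate that a packet for user $i$ arrives at the start of slot $t$. These variables are independent, with $P[\Lambda_i(t)=1]=p_i\in(0,1)$. After seeing the arrivals, the BS updates one user $D(t)$ or idles. Transmissions always succeed. We write
$$q_i=1-p_i,\qquad m_i=\frac1{p_i},\qquad \sigma_i^2=m_i^2-m_i,\qquad \ell_i=-\ln q_i .$$
Here $m_i$ and $\sigma_i^2$ are the mean and variance of an inter-arrival time. For a set $S$ of users,
$$\mu(S)=1-\exp\Big(-\sum_{i\in S}\ell_i\Big)$$
is the probability that some member of $S$ has an arrival in a given slot.

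### 2.2 Age of information model

Let $X_i(t)$ be the age at user $i$, and let $Z_i(t)$ be the age of the newest packet for user $i$ that arrived before slot $t$. Thus $Z_i(t+1)=1$ if $\Lambda_i(t)=1$, and $Z_i(t+1)=Z_i(t)+1$ otherwise. With buffers,
$$X_i(t+1)=\begin{cases}Z_i(t+1)&\text{if }D(t)=i,\\ X_i(t)+1&\text{otherwise.}\end{cases}$$
Storing older packets as well cannot help. Without buffers, $D(t)=i$ is allowed only when $\Lambda_i(t)=1$. The initial ages $X_i(0)=Z_i(0)$ are distinct positive integers. Note that $Z_i(t)\le X_i(t)$ always.

### 2.3 Problem formulation

A scheduling algorithm may be randomized and may use the whole past. Given weights $w_i>0$, its *average age* is
$$\limsup_{\tau\to\infty}\frac1\tau\,E\sum_{t<\tau}\sum_{i=1}^Nw_iX_i(t).$$
Let $V_{\rm b}$ and $V_{\rm nb}$ be the infimum of this quantity with and without buffers, so that $V_{\rm b}\le V_{\rm nb}$. Put $W=\sum_iw_i$. We call $\nu=(\sum_i\sqrt{w_i})^2/W$ the *effective number of users*. For unit weights, $\nu=N$.

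The following functions appear throughout:
$$\zeta(u)=\frac1{1-e^{-u}}-\frac1u,\qquad I(a)=\int_0^a\frac{u\,du}{1-e^{-u}},\qquad \rho=\max_{a>0}\frac{2I(a)}{1+a^2}.$$

**Lemma 1.**
*(a) The function $\zeta$ is increasing and concave on $[0,\infty)$, with $\zeta(0)=1/2$, $\zeta'(0)=1/12$, and $\zeta<1$. The slope of $u\zeta(u)$ lies in $[0,1]$.*

*(b) The maximum defining $\rho$ is attained at a unique point $a^*$, and $\rho=1/(1-e^{-a^*})$. With $\kappa=\sqrt{1-(a^*)^{-2}}$,*
$$1.399<a^*<1.4,\qquad 1.3273<\rho<1.3278,\qquad 0.699<\kappa<0.7 .$$

The proof is in Appendix A. We will use the relations
$$m_i=\ell_i^{-1}+\zeta(\ell_i),\qquad \sigma_i^2=\ell_i^{-2}-\zeta'(\ell_i)\ge\ell_i^{-2}-\tfrac1{12}.\tag{1}$$

## 3 A lower bound for networks with buffers

Following Whittle's approach as in [1], [6], we charge a price $c$ for each update. Define
$$L=\max_{c\ge0}\Big\{\sum_iw_i\Big(\tfrac12+\sqrt{\sigma_i^2+2c/w_i}\Big)-c\Big\}.\tag{2}$$
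Let $c^*$ be the maximizer and put $T_i=\sqrt{\sigma_i^2+2c^*/w_i}$. The first-order condition gives $\sum_i1/T_i\le1$, with equality if $c^*>0$. Hence
$$L=\sum_iw_iL_i,\qquad L_i=\tfrac12\big(1+T_i+\sigma_i^2/T_i\big).\tag{3}$$
By the Cauchy–Schwarz inequality, $L\ge\frac12\sum_iw_iT_i\ge\nu W/2$.

**Lemma 2.** *For all weights, $V_{\rm b}\ge L$.*

*Proof.* Fix a user and omit its index. Put $c=c^*/w$ and $g=\frac12+\sqrt{\sigma^2+2c}$. Define
$$h(1)=0,\qquad h(x+1)-h(x)=\max(g-x,m),\qquad \psi(x)=m(x+m-g)^+ .$$
Then $h$ is increasing and concave, and
$$x+h(x+1)-h(x)=g+p\psi(x),\qquad h(x+1)\le c+\psi(x).\tag{4}$$
The equality is immediate. The inequality follows from
$$h(x+1)=mx+\sum_{j=1}^x(g-m-j)^+\le mx+\tfrac12\big(g-m-\tfrac12\big)^2=c+m(x+m-g).$$

Let $U(x,z)=\min\{h(x),h(z)+c\}$. Suppose the current state is $(x,z)$ and the next is $(X',Z')$. Under either action,
$$c\,\mathbf 1\{\text{update}\}+U(X',Z')\ge U(x+1,Z').$$
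By (4), the concavity of $h$, and $z\le x$,
$$\begin{aligned}
E\,U(x+1,Z')&=h(x+1)-p\big(h(x+1)-c\big)^+-q\big(h(x+1)-h(z+1)-c\big)^+\\
&\ge h(x+1)-p\psi(x)-\big(h(x)-h(z)-c\big)^+\\
&=U(x,z)+g-x .
\end{aligned}$$
Multiply by $w_i$ and sum over the users. At most one user is updated, so $\sum_iw_iX_i$ plus the expected increment of $\sum_iw_iU_i$ is at least $\sum_iw_ig_i-c^*=L$.

Now sum over slots. Each $U_i$ is at most a constant times $X_i$. If the average age is finite, then $\liminf_tE\sum_iX_i(t)/t=0$. The boundary term therefore vanishes along a subsequence, and the average age is at least $L$. ∎

## 4 An oldest-first scheduling algorithm

All weights in this section equal one.

**Definition 3.** In each slot, the *oldest-first algorithm* updates the user of largest age among those with an arrival, and discards all other packets. Its average age is denoted by $V_{\rm OF}$.

We compare the network with its sub-networks. For a set $S$ of users, let $J(S)$ be the average age of the algorithm when only these users are present, with $J(\emptyset)=0$.

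### 4.1 Characterization of the steady state

Let $|S|=n$. The ages remain distinct, so we can list the users as $i_1,\dots,i_n$ from oldest to youngest. Put $S_k=\{i_1,\dots,i_k\}$. Define the gaps $G_k=X_{i_k}-X_{i_{k+1}}$ for $k<n$, and $G_n=X_{i_n}$.

**Proposition 4.** *In steady state, the order $(i_1,\dots,i_n)$ has probability proportional to $\prod_k1/\mu(S_k)$. Given the order, the gaps are independent, and $G_k$ is geometric on $\{1,2,\dots\}$ with mean $1/\mu(S_k)$. Consequently*
$$J(S)=\sum_{k=1}^nE\Big[\frac{k}{\mu(S_k)}\Big].\tag{5}$$

*Proof.* Call a positive integer a *hole* of the age vector $x$ if it is not the age of any user. Let $H_i(x)$ count the holes below $x_i$, and put
$$\pi(x)=\prod_iq_i^{H_i(x)}=\prod_k\big(1-\mu(S_k)\big)^{G_k-1}.$$
We check the balance equation at a state $x'$.

If no user has age one, the only predecessor is $x'-\mathbf 1$. The transition has probability $\prod_iq_i$ and raises every $H_i$ by one, so balance holds.

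If $x'_i=1$, a predecessor $x$ has $x_j=x'_j-1$ for $j\ne i$, while $x_i+1$ may be any hole of $x'$. Suppose it is the $(l+1)$-th hole, where $l\ge0$. Then $H_i(x)=l$. Also $H_j(x)=H_j(x')-1$ if $x_j>x_i$, and $H_j(x)=H_j(x')$ if $x_j<x_i$. The transition has probability $p_i\prod_{j:x_j>x_i}q_j$. The inflow is therefore $\pi(x')\sum_{l\ge0}p_iq_i^l=\pi(x')$.

Summing $\pi$ over the gaps gives the stated law. Any vector of distinct ages can be reached through suitably timed single arrivals, so the chain is irreducible and positive recurrent. Finally, $\sum_iX_i=\sum_kkG_k$ gives (5). ∎

The product form is consistent under restriction: given $S_k=R$, the order $(i_1,\dots,i_k)$ has the steady-state law of the network $R$.

In the steady state of $S$, let $r_i$ be the probability that user $i$ is updated in a slot. Let $y_i$ be the probability that some user older than $i$ has an arrival. Then $r_i=p_i(1-y_i)$ and $\sum_ir_i=\mu(S)$. Let $B$ be the number of users younger than the updated user, with $B=0$ in an idle slot. Put
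$$b(S)=E[B]/\mu(S)\le n-1 .$$

**Lemma 5.** *The following hold.*

*(a) $E[B\,\mathbf 1\{i\text{ is updated}\}]=y_i$, and $r_i\ge1/(m_i+n-1)$.*

*(b) $\mu(S)J(S)=n+\sum_{i\in S}r_iJ(S\setminus i)$.*

*(c) $J(S)=\sum_{i\in S}m_i+\sum_{k=2}^nE\,b(S_k)$.*

*(d) If $f$ is nondecreasing, then $E\sum_{i\in S_k}f(\ell_i)\le\frac kn\sum_{i\in S}f(\ell_i)$.*

*Proof.* (a) The number of users younger than $i$ rises by one when an older user has an arrival. It falls by $B$ when $i$ is updated, and is otherwise unchanged. Stationarity gives the identity. It follows that $1-r_im_i=y_i\le(n-1)r_i$.

(b) We have $r_i=P[X_i=1]=P[i_n=i]\,\mu(S)$. Condition on $i_n$ in (5) and use consistency under restriction.

(c) By (a), $\mu(S)b(S)=\sum_iy_i=n-\sum_ir_im_i$. With $Q(S)=J(S)-\sum_{i\in S}m_i$, part (b) becomes $Q(S)=b(S)+E\,Q(S_{n-1})$. Iterate, noting that $b$ vanishes on singletons.

(d) Let $\ell_i\le\ell_j$, and take an order with $j\in S_k$ and $i\notin S_k$. Exchanging $i$ and $j$ does not increase $\mu$ on any prefix, so it does not decrease the probability of the order. Hence $P[i\in S_k]\ge P[j\in S_k]$. These probabilities sum to $k$, and Chebyshev's sum inequality gives the claim. ∎

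Our goal is to prove $J(S)\le\rho\,\Phi(S)$, where
$$\Phi(S)=\sum_{i\in S}\sqrt{\ell_i^{-2}+\kappa^2n^2}-\frac{\kappa^2n^2}2+\frac{11n}{24},\qquad n=|S|.$$
If the channel is almost always busy, one step of Lemma 5(b) will reduce the claim to smaller sets. Otherwise we estimate the whole sum in Lemma 5(c).

### 4.2 Heavily loaded networks

**Lemma 6.** *If $\mu(S)\ge7/8$, then $\sum_{i\in S}r_i\big(\Phi(S)-\Phi(S\setminus i)\big)\ge n/\rho$.*

*Proof.* Put $e_i(t)=\sqrt{\ell_i^{-2}+\kappa^2t^2}-\kappa t$ and $d_i=e_i(n-1)-e_i(n)\in[0,\kappa]$. Then
$$\Phi(S)=\sum_{i\in S}e_i(n)+(\kappa-\kappa^2/2)n^2+11n/24 .$$
Since $\kappa-\kappa^2/2<11/24$,
$$\Phi(S)-\Phi(S\setminus i)\ge e_i(n-1)+\sum_{j\in S}(2\kappa-\kappa^2-d_j).$$
Every term on the right is positive. Lemma 5(a) and (1) give $r_i\ge1/(\ell_i^{-1}+n)$. The sum in the statement is therefore at least
$$\sum_{i\in S}\Big[\frac{e_i(n-1)}{\ell_i^{-1}+n}+\frac78(2\kappa-\kappa^2-d_i)\Big].\tag{6}$$

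Let $\theta=\sqrt{1+\kappa^2}$. By the Cauchy–Schwarz inequality,
$$-\frac{e_i'(t)}{e_i(t)}=\frac{\kappa}{\sqrt{\ell_i^{-2}+\kappa^2t^2}}\le\frac{\theta}{\ell_i^{-1}+t}.$$
Integrating over $[n-1,n]$ and applying Bernoulli's inequality gives
$$\frac{e_i(n)}{e_i(n-1)}\ge\Big(1-\frac1{\ell_i^{-1}+n}\Big)^{\theta}\ge1-\frac{\theta}{\ell_i^{-1}+n}.$$
Thus the first term in the bracket of (6) is at least $d_i/\theta$. As $1/\theta<7/8$ and $d_i\le\kappa$, the bracket is at least
$$\kappa/\theta+\tfrac78(\kappa-\kappa^2)>0.572+0.183>1/\rho .\qquad∎$$

### 4.3 Lightly loaded networks

Lemma 5(d) and Jensen's inequality compare a network with one that has equal rates. This comparison is too weak when a few users have very frequent arrivals. We therefore truncate the large rates, and pay for the truncation with the nondecreasing function
$$\eta(x)=\begin{cases}0,&x\le7/2,\\ (x-\frac72)(\frac1x-\frac1{14}),&7/2\le x\le7,\\ 1/4,&x\ge7.\end{cases}$$
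The middle expression has its maximum at $x=7$. Hence $(x-\frac72)^+(\frac1x-\frac1{14})\le\eta(x)$ for all $x>0$.

**Lemma 7.** *Let $|R|=k$ and $\mu(R)\le7/8$. For every real $v\in(0,k]$,*
$$b(R)\le v\,\zeta\Big(\frac1k\sum_{i\in R}\min\big(v\ell_i,\tfrac72\big)\Big)+\Big(k-v-\frac12\Big)+\sum_{i\in R}\eta(v\ell_i).$$

*Proof.* We work in the steady state of $R$, whose prefixes are denoted by $R_j$. Put
$$\ell_i'=\min\Big(\ell_i,\frac7{2v}\Big),\quad u=\sum_{i\in R}\ell_i,\quad u'=\sum_{i\in R}\ell_i',\quad \mu=1-e^{-u},\quad \mu'=1-e^{-u'}.$$
Mark each arrival of user $i$ independently with probability $(1-e^{-\ell_i'})/p_i$. By concavity, this probability is at least $\ell_i'/\ell_i$.

If the transmitted packet is marked, every user counted by $B$ has an older user with a marked arrival. The contribution of unmarked packets is given by Lemma 5(a). Therefore
$$E[B]\le\sum_{j=0}^{k-1}E\Big[1-\exp\Big(-\sum_{i\in R_j}\ell_i'\Big)\Big]+\sum_{i\in R}\Big(1-\frac{\ell_i'}{\ell_i}\Big)y_i .\tag{7}$$
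By Jensen's inequality and Lemma 5(d), the first sum is at most
$$\sum_{j=0}^{k-1}\big(1-e^{-ju'/k}\big)=\mu'\big(k\zeta(u')-\zeta(u'/k)\big)\le\mu'\big(k\zeta(u')-\tfrac12\big).$$

Since $1-\mu\ge\mu/7$, for $0\le\delta\le u$ we have
$$1-e^{-(u-\delta)}=\mu-(1-\mu)(e^\delta-1)\le\mu(1-\delta/7).$$
In particular, $\mu'\le\mu(1-(u-u')/7)$ and $y_i\le\mu(R\setminus i)\le\mu(1-\ell_i/7)$. Insert these bounds in (7) and use $k\zeta(u')-\frac12\ge\frac{k-1}2$. We obtain
$$b(R)\le k\zeta(u')-\frac12+\sum_{i\in R}(\ell_i-\ell_i')\Big(\frac1{\ell_i}-\frac{k+1}{14}\Big).$$
Replacing $k+1$ by $v$ shows that the $i$-th summand is at most $\eta(v\ell_i)$. Finally, the slope bound in Lemma 1(a) gives $k\zeta(u')\le v\zeta(vu'/k)+k-v$. ∎

For $t\in[0,1]$, let $\alpha_t+\beta_tu$ be the tangent to $\zeta$ at $u=a^*t$. By Lemma 1(a), it lies above $\zeta$, with $\alpha_t\ge1/2$ and $0\le\beta_t\le1/12$. Define
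$$f_t(x)=\alpha_t+\beta_t\min\big(tx,\tfrac72\big)+\eta(tx).$$

**Lemma 8.** *For every $x>0$,*
$$\frac1x+\int_0^1t\,f_t(x)\,dt\le\rho\Big(\sqrt{x^{-2}+\kappa^2}-\frac{\kappa^2}2\Big).$$

The proof is in Appendix B. Equality holds at $x=a^*$.

**Lemma 9.** *If $\mu(S)\le7/8$, then $J(S)\le\rho\,\Phi(S)$.*

*Proof.* Put $x_i=n\ell_i$. Fix $k\ge2$ and $v\in(k-1,k]$, and let $t=v/n$. Apply Lemma 7 to $S_k$ and bound $\zeta$ by its tangent:
$$b(S_k)\le v\alpha_t+\Big(k-v-\frac12\Big)+\sum_{i\in S_k}\Big[\frac vk\beta_t\min\big(tx_i,\tfrac72\big)+\eta(tx_i)\Big].$$
The summand is nondecreasing in $\ell_i$, so Lemma 5(d) yields
$$E\,b(S_k)\le\sum_{i\in S}t\,f_t(x_i)+\Big(k-v-\frac12\Big)+\frac{k-v}n\sum_{i\in S}\eta(tx_i).$$
Because $\sum_ix_i\le n\ln8$, fewer than $0.6n$ users have $x_i>7/2$. The last term is thus at most $0.15(k-v)$.

Integrate over $v\in(k-1,k]$ and sum over $k=2,\dots,n$. The middle term integrates to zero. Since $f_t\ge1/2$, we get
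$$\sum_{k=2}^nE\,b(S_k)\le n\sum_i\int_{1/n}^1t f_t(x_i)\,dt+0.075n\le n\sum_i\int_0^1t f_t(x_i)\,dt-\frac14+0.075n .$$
By (1) and Lemma 1(a),
$$\sum_im_i\le n\sum_i\frac1{x_i}+\frac n2+\frac{\ln8}{12},$$
and $(\ln8)/12<1/4$. Lemmas 5(c) and 8 now give
$$J(S)\le\rho\Big(\sum_i\sqrt{\ell_i^{-2}+\kappa^2n^2}-\frac{\kappa^2n^2}2\Big)+0.575n .$$
The claim follows from $0.575<11\rho/24$. ∎

### 4.4 Performance guarantee

**Theorem 10.** *For unit weights, every $N$, and all arrival rates,*
$$L\le V_{\rm b}\le V_{\rm nb}\le V_{\rm OF}\le\rho L .$$

*Proof.* We show $J(S)\le\rho\,\Phi(S)$ by induction on $|S|$. Both sides vanish for the empty set, and Lemma 9 covers $\mu(S)\le7/8$. In the remaining case, Lemma 5(b), the induction hypothesis, and Lemma 6 give
$$\mu(S)J(S)\le n+\rho\sum_ir_i\Phi(S\setminus i)\le\rho\,\mu(S)\Phi(S).$$
Next take $2c=\kappa^2N^2+1/12$ in (2). By (1),
$$L\ge\sum_i\sqrt{\ell_i^{-2}+\kappa^2N^2}-\frac{\kappa^2N^2}2+\frac N2-\frac1{24}\ge\Phi(\{1,\dots,N\}).$$
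Hence $V_{\rm OF}\le\rho L$. Lemma 2 completes the chain. ∎

## 5 An admission scheduling algorithm with buffers

We now show that buffers bring the age close to $L$, for arbitrary weights. Fix $\epsilon\in(0,1/2]$. Choose integers $\bar X_i\ge1$ such that
$$T_i':=\bar X_i-1+m_i\in\Big[\frac{T_i}{1-\epsilon},\ \frac{T_i}{1-\epsilon}+1\Big].$$
This is possible because $T_i\ge\sigma_i\ge m_i-1$.

The *admission algorithm* admits an arrival of user $i$ if at least $\bar X_i$ slots have passed since that user's previous admission. Each admission places a request in a common first-come first-served queue. When a request is served, the BS sends the newest packet of its user.

**Theorem 11.** *The average age of the admission algorithm is at most*
$$\frac L{1-\epsilon}+W\Big(3+\frac1\epsilon\ln\frac3{\epsilon^2}\Big).$$
*Consequently, as $\nu\to\infty$,*
$$L\le V_{\rm b}\le\big(1+O(\nu^{-1/2}\log\nu)\big)L,$$
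*uniformly in the weights and the arrival rates.*

The proof is in Appendix C.

## 6 Effectiveness of the buffers

### 6.1 The worst case

**Theorem 12.** *Take unit weights and $p_i=a/N$ for all $i$, where $a>0$ is fixed. Then*
$$\lim_{N\to\infty}\frac{V_{\rm nb}}{V_{\rm b}}=\begin{cases}I(a)/a,&a\le1,\\ 2I(a)/(1+a^2),&a\ge1.\end{cases}\tag{8}$$
*Hence, over all networks with unit weights,*
$$\sup\frac{V_{\rm nb}}{V_{\rm b}}=\sup\frac{V_{\rm OF}}{V_{\rm b}}=\rho .$$

*Proof.* For equal arrival rates and unit weights, oldest-first is optimal among bufferless algorithms [1, Sec. 4.4]. By (5),
$$V_{\rm nb}=\sum_{k=1}^N\frac k{1-(1-a/N)^k}\sim N^2\frac{I(a)}{a^2}.$$
Here $T_i=\max(\sigma_i,N)$ and $\sigma_i\sim N/a$. By (3), $L\sim N^2/a$ for $a\le1$, and $L\sim N^2(1+a^{-2})/2$ for $a\ge1$. Theorem 11 gives $V_{\rm b}\sim L$, which proves (8). For the last statement, take $a=a^*$ and apply Theorem 10. ∎

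Some values of the limit (8) are listed below.

| Offered load $a$ | 0.1 | 0.5 | 1 | 1.4 | 2 | 4 | 10 |
|---|---|---|---|---|---|---|---|
| $V_{\rm nb}/V_{\rm b}$ | 1.025 | 1.132 | 1.278 | 1.328 | 1.286 | 1.124 | 1.023 |

For two users with $p_1=p_2=0.4$, formula (5) gives $5.625$, in agreement with the simulated value $5.6$ in [1]. The saving of about 5% reported there grows to about 24.7% in the worst large networks.

### 6.2 The regime of marginal loss

For unit weights, define
$$\Gamma=\frac{\sum_i\min(m_i,N)}{\sum_i\max(m_i,N)}\in(0,1].$$
This number measures how close the mean inter-arrival times are to $N$.

**Theorem 13.** *For unit weights, the following hold.*

*(a) Every network satisfies $V_{\rm OF}\le(1+2\Gamma)V_{\rm b}$.*

*(b) For every $\gamma>0$ there are $\delta>0$ and $N_0$ such that $V_{\rm nb}\ge(1+\delta)V_{\rm b}$ whenever $\Gamma\ge\gamma$ and $N\ge N_0$.*

*Thus, along any sequence of networks with $N\to\infty$, we have $V_{\rm nb}/V_{\rm b}\to1$ if and only if $\Gamma\to0$.*

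The proof is in Appendix D.

### 6.3 Weighted ages

Oldest-first ignores the weights, so other bufferless algorithms are needed here. They use the arrival rates.

**Theorem 14.** *For all weights and arrival rates, the following hold.*

*(a) $V_{\rm nb}\le2L$.*

*(b) For every $\epsilon>0$, $V_{\rm nb}\le(\rho+\epsilon)L+C_\epsilon W$, where $C_\epsilon$ depends only on $\epsilon$.*

*Hence $V_{\rm nb}\le2V_{\rm b}$ always, and the supremum of $V_{\rm nb}/V_{\rm b}$ over networks with $\nu\ge\nu_0$ tends to $\rho$ as $\nu_0\to\infty$.*

The proof is in Appendix E.

## 7 Concluding remarks

For the total age in a broadcast network with Bernoulli arrivals, the worst-case price of having no buffer is exactly $\rho=1.327\ldots$. The oldest-first algorithm stays within this factor in every network without knowing the rates. In large networks, the single parameter $\Gamma$ decides whether buffers are useful.

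Some questions remain. For weighted networks of arbitrary size, we have shown only that the worst ratio lies in $[\rho,2]$. Theorem 10 also bounds $V_{\rm OF}/V_{\rm nb}$ by $\rho$, but we do not claim that this bound is tight. Finally, on unreliable channels a buffer also permits retransmission, and a separate analysis is needed.

## Appendix A: Proof of Lemma 1

(a) With $z=u/2$,
$$4\zeta'(u)=\frac1{z^2}-\frac1{\sinh^2z}>0,\qquad 4\zeta''(u)=\frac{\cosh z}{\sinh^3z}-\frac1{z^3}<0 .$$
The second sign is Lazarević's inequality $(\sinh z/z)^3>\cosh z$ for $z>0$ [14]. The values at zero follow from the Taylor series, and $\zeta(u)\to1$ as $u\to\infty$. The slope bound holds because $u\zeta(u)$ is increasing, while $u\zeta(u)-u=u/(e^u-1)-1$ is decreasing.

(b) The derivative of $I(a)/(1+a^2)$ has the sign of $-\Delta(a)$, where
$$\Delta(a)=2I(a)(1-e^{-a})-1-a^2 .$$
We have $\Delta'(a)=2I(a)e^{-a}>0$. The series
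$$I(a)=a+\frac{a^2}4+\frac{a^3}{36}-\frac{a^5}{3600}+\frac{a^7}{211680}-\cdots$$
alternates with decreasing terms from the third term on when $a\le1.4$. It gives $I(1.399)<1.96293$ and $I(1.4)>1.96477$. Also $1-e^{-1.399}<0.75316$ and $1-e^{-1.4}>0.75340$. Hence $\Delta(1.399)<0<\Delta(1.4)$.

The unique zero $a^*$ of $\Delta$ is therefore the maximizer, and $\Delta(a^*)=0$ means $\rho=1/(1-e^{-a^*})$. The bounds on $\rho$ and $\kappa$ follow from those on $a^*$. ∎

## Appendix B: Proof of Lemma 8

Let
$$K(x)=\int_0^1t\,\zeta(tx)\,dt=\frac{I(x)}{x^2}-\frac1x,\qquad \alpha=\int_0^1t\alpha_t\,dt,\qquad \beta=\int_0^1t^2\beta_t\,dt .$$
Then $\alpha+\beta x$ is the tangent to $K$ at $a^*$. Put $s=1/a^*$, so that $s^2+\kappa^2=1$. From $I(a^*)=\rho(1+(a^*)^2)/2$ and $I'(a^*)=\rho a^*$, we obtain
$$\beta=s^2(1-\rho s),\qquad C:=\alpha+\frac{\rho\kappa^2}2=\rho(1+s^2)-2s<0.5777 .$$
Write $z=1/x$. We must show
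$$M(x):=\int_0^1t\Big[\beta_t\min\big(tx,\tfrac72\big)+\eta(tx)\Big]dt\ \le\ G(z):=\rho\sqrt{z^2+\kappa^2}-z-C .$$

*Case 1: $x\le7/2$.* Here $M(x)=\beta/z$. Using $z^2+\kappa^2-(sz+\kappa^2)^2=\kappa^2(z-s)^2$, we find
$$G(z)-\frac\beta z=(z-s)^2\left[\frac{\rho\kappa^2}{\sqrt{z^2+\kappa^2}+sz+\kappa^2}-\frac{1-\rho s}{z}\right].$$
Since $z\ge2/7$, the first denominator is at most $2z+1.2\le6.2z$. The bracket is positive because $\rho\kappa^2/6.2>0.1>1-\rho s$.

*Case 2: $x>7/2$.* The Cauchy–Schwarz inequality gives
$$\rho\sqrt{z^2+\kappa^2}\ge0.28z+\kappa\sqrt{\rho^2-0.28^2}>0.28z+0.9068 .$$
Hence $G(z)\ge0.329-0.72z$. We next claim that for $y\ge0$,
$$\tfrac1{12}\min\big(y,\tfrac72\big)+\eta(y)\le\min(y/10,\ 0.55).$$
The left side never exceeds $13/24<0.55$, so only $7/2\le y\le7$ needs checking. There the claim reads $\frac{37}{24}\le\frac7{2y}+\frac{6y}{35}$. The right side is at least $2\sqrt{0.6}>\frac{37}{24}$, which proves the claim. It follows that
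$$M(x)\le\int_0^1t\min(tx/10,\ 0.55)\,dt .$$

If $x\le5.5$, this integral equals $1/(30z)$. That function is convex, and it lies below $0.329-0.72z$ at both endpoints $z=2/11$ and $z=2/7$.

If $x\ge5.5$, the integral equals $0.275\big(1-(5.5z)^2/3\big)\le0.275-2.77z^2$. This lies below $0.329-0.72z$ because $0.72^2<4\cdot2.77\cdot0.054$. ∎

## Appendix C: Proof of Theorem 11

We analyze the variant that sends the admitted packet itself, which can only increase the ages. The admissions of user $i$ form a renewal process. Its intervals equal $\bar X_i-1$ plus a geometric variable, and have mean $T_i'$ and variance $\sigma_i^2$. These processes are independent and have total rate at most $1-\epsilon$. The queue is therefore stable, and we compute in steady state.

If admitted packets were sent at once, user $i$ would have average age
$$\tfrac12\big(1+T_i'+\sigma_i^2/T_i'\big)\le\frac{L_i}{1-\epsilon}+\frac12 .$$
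Consider a packet that is admitted $Y$ slots after its predecessor and then waits $d$ slots. It adds $Yd$ to the accumulated age. The average age of user $i$ thus increases by $E[Yd]/E[Y]$, where the expectations refer to a typical admission of that user. It remains to bound $E[d\mid Y]$.

Let $A_i(n)$ be the number of admissions of user $i$ in $n$ consecutive slots of the stationary process. Let $A_i^0(n)$ be the number in the $n$ slots following an admission. The wait for the next admission is stochastically longest just after an admission. Hence $A_i^0$ is stochastically dominated by $A_i$, jointly in $n$. The same laws describe counts backward in time. Put
$$M=\max_{n\ge0}\Big(\sum_jA_j(n)-n\Big).$$

The wait $d$ is at most the maximum, over $n\ge1$, of the number of admissions in the last $n$ slots minus $n$. User $i$ contributes the packet itself, its predecessor, and at most $A_i^0(n)$ earlier packets. The last count is formed from the earlier intervals and is independent of $Y$. The other users are also independent of $Y$. Therefore
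$$E[d\mid Y]\le2+E[M].$$

For $z>1$, adding one slot at an end of the window gives
$$E z^{A_i(n+1)}-E z^{A_i(n)}=\frac{z-1}{T_i'}\,E z^{A_i^0(n)}\le\frac{z-1}{T_i'}\,E z^{A_i(n)} .$$
Take $z=e^\epsilon$. By independence and $(1-\epsilon)e^\epsilon\le1-\epsilon^2/2$,
$$E e^{\epsilon M}\le\sum_{n\ge0}e^{n[(1-\epsilon)(e^\epsilon-1)-\epsilon]}\le\sum_{n\ge0}e^{-n\epsilon^2/2}\le\frac3{\epsilon^2}.$$
Jensen's inequality gives $E[M]\le\epsilon^{-1}\ln(3/\epsilon^2)$. Summing over the users with weights $w_i$ proves the first claim. For the second, take $\epsilon=\nu^{-1/2}$ and use $W\le2L/\nu$. ∎

## Appendix D: Proof of Theorem 13

(a) Lemma 5(c) and $b(S_k)\le k-1$ give $V_{\rm OF}\le\sum_im_i+N^2/2$. Taking $c=N^2/2$ in (2) gives
$$L\ge L_0:=\sum_i\max(m_i,N)-\frac{N^2}2\ge\frac12\sum_i\max(m_i,N).$$
Hence $V_{\rm OF}-L_0\le\sum_i\min(m_i,N)\le2\Gamma L_0$, and Lemma 2 finishes the proof.

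(b) Let $g_i,h_i,\psi_i$ be as in the proof of Lemma 2. Without buffers, an update of user $i$ requires $\Lambda_i=1$ and replaces $h_i(X_i+1)$ by zero. By (4), $\sum_iX_i$ plus the expected increment of $\sum_ih_i(X_i)$ is therefore at least
$$L+E\Big[\sum_i\Lambda_i\psi_i(X_i)-\max_i\Lambda_i\psi_i(X_i)\Big].\tag{9}$$

Suppose $\Gamma\ge\gamma$. Then $\sum_i\min(m_i,N)\ge\gamma N^2$ and $\sum_im_i\le N^2/\gamma$. So at least $\gamma N/2$ users have $m_i\ge\gamma N/2$, and at most $\gamma N/4$ users have $m_i>4N/\gamma^2$. Call user $i$ *critical* if
$$\gamma N/2\le m_i\le4N/\gamma^2 .$$
There are at least $\gamma N/4$ critical users.

If $c^*>0$, then $1=\sum_i1/T_i\le N/\sqrt{2c^*}$. Thus $2c^*\le N^2$ in all cases, and $g_i\le\frac12+\sigma_i+N\le m_i+N$. A critical user of age at least $2N$ therefore has $\psi_i\ge\gamma N^2/2$.

Fix a slot $t\ge2N$. For each critical user, consider the event that it has an arrival in slot $t$ and none in the preceding $2N$ slots. These events are independent and do not depend on the algorithm. For large $N$, each has probability $p_iq_i^{2N}\ge\gamma_1/N$. Hence at least two of them occur with probability at least $\gamma_2$. Here $\gamma_1,\gamma_2>0$ depend only on $\gamma$.

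When two occur, the bracket in (9) is at least $\gamma N^2/2$. Summing over slots as in Lemma 2 yields
$$V_{\rm nb}\ge L+\gamma\gamma_2N^2/2 .$$
Finally, $L\le V_{\rm OF}\le(1/\gamma+1/2)N^2$, and $V_{\rm b}=(1+o(1))L$ uniformly by Theorem 11. ∎

## Appendix E: Proof of Theorem 14

Put $F_i(T)=\frac12(T+\ell_i^{-2}/T)$. Since $T_i\ge1$, equations (1) and (3) give $F_i(T_i)\le L_i$.

(a) Let $a_i=\ell_iT_i$. A Poisson process of rate $1/T_i$ on $[0,a_i]$ is nonempty with probability $p_i$. In each slot, the BS samples such a process for each user, conditioned to be nonempty exactly when $\Lambda_i=1$. It updates the owner of the smallest point.

Unconditionally, the processes are independent and have total rate at most one. User $i$ is thus updated with a fixed probability of at least $(1-e^{-a_i})/T_i$, independently across slots. Since $e^a\ge1+a^2$ for $a\ge0$, its average age is at most
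$$\frac{T_i}{1-e^{-a_i}}\le T_i(1+a_i^{-2})=2F_i(T_i)\le2L_i .$$

(b) Let $\epsilon<1/2$ and $n=\lceil\epsilon^{-2}\rceil$. Let $T_0$ be a large constant depending only on $\epsilon$.

*Forming groups.* Put $\tilde T_i=\max(T_i,\ell_i^{-1},T_0)$. The function $F_i$ is minimized at $\ell_i^{-1}$ and has slope at most $1/2$, so $F_i(\tilde T_i)\le L_i+T_0/2$.

Round $(1+\epsilon)\tilde T_i$ up to a power $\hat T_i$ of $1+\epsilon$. Round $\min(\ell_i\hat T_i,1/\epsilon)$ down to a power $\hat a_i$ of $1+\epsilon$. Then $1\le\hat a_i\le1/\epsilon$, and
$$\tfrac12\hat T_i(1+\hat a_i^{-2})\le(1+O(\epsilon))(L_i+T_0/2).\tag{10}$$
Discard arrivals independently so that the parameter $\ell_i$ becomes $\hat\ell_i=\hat a_i/\hat T_i\le\ell_i$.

Split the users with the same pair $(\hat T,\hat a)$ into groups of $n$. Complete the last group of each pair with fewer than $n$ simulated users, whose slots are left idle. The number of values of $\hat a$ depends only on $\epsilon$, and the values of $\hat T$ lie in a geometric sequence above $T_0$. The simulated users therefore add $O_\epsilon(1/T_0)$ to $\sum1/\hat T$, while the real users contribute at most $1/(1+\epsilon)$. Choose $T_0$ so that the total is at most one.

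*Scheduling.* Give the $k$-th oldest member of each group the label $k\hat a/n$. Among the users with a retained arrival, update the one with the smallest label, breaking ties by a fixed order of the groups.

The users with labels at most $y$ have total $\hat\ell$ at most $y\sum1/\hat T\le y$. The $k$-th oldest member of a given group is therefore updated with a probability $s_k$ that does not depend on the state, and
$$s_k\ge(1-e^{-\hat\ell})\,e^{-(k\hat a/n-\hat\ell)}\ge\hat\ell\,e^{-k\hat a/n}.$$
Summing gives
$$s_1+\dots+s_k\ge\frac n{\hat T}\,e^{-\hat a/n}\big(1-e^{-k\hat a/n}\big).$$

*Average age.* The members not updated since a given slot are the oldest in their group. Their number falls from $k$ to $k-1$ with probability $s_1+\dots+s_k$ in each slot. Summing the expected number over time shows that the group has total average age $\sum_kk/(s_1+\dots+s_k)$. By symmetry, each member has average age at most
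$$\hat Te^{\hat a/n}\,\frac1n\sum_{k=1}^n\frac{k/n}{1-e^{-\hat ak/n}}\le\hat Te^{\epsilon}\Big(\frac{I(\hat a)}{\hat a^2}+\frac1n\Big)\le(\rho+O(\epsilon))\,\tfrac12\hat T(1+\hat a^{-2}).$$
The first step uses that $t/(1-e^{-\hat at})$ is 1-Lipschitz, by Lemma 1(a). The second uses the definition of $\rho$. Combining this with (10), summing with weights, and rescaling $\epsilon$ proves (b).

For the final assertion, the upper bound follows from (b), Lemma 2, and $W\le2L/\nu$. The lower bound is Theorem 12. ∎
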